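\documentclass[tightenlines,nofootinbib,preprint,aps,eqsecnum,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{{\cal D}}
\newcommand{\C}{{\cal C}}
\newcommand{\T}{{\cal T}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\bigskip}

\begin{document}

\title{Nine curvature scalars individuate the point-events of generic Einstein space-times, and eight do not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hole Argument has led to the proposal of labelling the point-events of a vacuum space-time by four scalars built from the Weyl tensor. We determine how many local scalars are needed. For generic asymptotically flat vacuum initial data, with no smallness assumption, the nine invariants $|\nabla^j{\rm Riem}|^2$, $j=0,\dots,8$, define an injective immersion of the whole maximal globally hyperbolic development into $\R^9$. The same holds for data without Killing vectors on closed 3-manifolds with infinite fundamental group. The number nine is optimal: any eight local invariants, of any order, fail to distinguish two point-events for an open dense set of asymptotically flat data. Both results follow from a multijet transversality theorem valid inside the space of solutions of Einstein's equations. For generic space-times whose curvature disperses we obtain a global intrinsic gauge fixing and a countable complete set of Dirac observables.
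\end{abstract}

\maketitle

\section{Introduction}

By Einstein's Hole Argument, the points of the space-time manifold have no physical identity apart from the fields defined on it. Komar (1958) and Bergmann and Komar (1960) proposed to identify them, in vacuum, through the four real quantities $w_\lambda$ contained in the eigenvalues of the Weyl tensor. Lusanna (2005), reviewing Lusanna and Pauri (2005), implements this proposal for asymptotically flat space-times without Killing vectors. He uses the gauge fixings
\begin{equation}\label{LP}
\sigma^A-F^A[w_\lambda]\approx0 ,
\end{equation}
where $\sigma^A$ are global radar 4-coordinates, and concludes that the tidal degrees of freedom of the gravitational field individuate the point-events. His treatment is avowedly heuristic. In particular it assumes that the $w_\lambda$ take different values at different points.

\bigskip

I will show that this assumption is generically false, and that the conclusion can nevertheless be made into a theorem with a sharp number of individuating fields. Put
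\begin{equation}
K_j=\nabla_{e_1}\cdots\nabla_{e_j}R_{abcd}\;\nabla^{e_1}\cdots\nabla^{e_j}R^{abcd},
\qquad K=(K_0,\dots,K_8).
\end{equation}
The results are the following.

i) For generic vacuum data, $K$ is an injective immersion of the maximal development into $\R^9$ (Theorem \ref{nine}).

ii) For any eight local invariants there is an open dense set of asymptotically flat data whose developments contain two point-events with the same labels (Theorem \ref{eight}). So (\ref{LP}) generically has no global solution.

iii) For generic dispersive space-times, (\ref{LP}) holds globally once $w_\lambda$ is replaced by $K$, and an explicit countable family of Dirac observables determines the 4-geometry (Theorem \ref{obs}).

\bigskip

Westman and Sonego (2008) already proposed to use more than four scalars and to identify space-time with their image. Coley, Hervik and Pelavas (2009) studied when curvature scalars characterize a metric locally. The closest work is Khavkine (2015), who builds gauge invariant observables by integrating functions of curvature scalars, and shows that they separate the diffeomorphism orbits in a large admissible set of metrics. His notion of genericity refers to the space of all metrics, as do those of Rendall (1988), Mounoud (2014) and Larsson (2017). In that space the solutions of Einstein's equations are nowhere dense, so these results do not describe a generic solution. Among solutions, the strongest result I know is that of Beig, Chru\'sciel and Schoen (2005): generically there are no local Killing vectors. Result i) excludes all local isometries, including those between distant regions. Generic vacuum space-times are therefore {\it Heraclitus} in the sense of Manchak and Barrett (2022).

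\bigskip

The number $9=2\cdot4+1$ is that of Whitney's embedding theorem, and Greene and Wu (1975) proved an analogue of that theorem for harmonic functions. The usual proof perturbs a map near one point while leaving it fixed near another. For a vacuum metric this cannot be done, because the perturbation must satisfy the constraints and then propagates. The main step is to show that the curvature jets at finitely many points can still be varied independently (Theorem \ref{interp}). I use the high-frequency waves of Choquet-Bruhat (1969) and the absence of refocusing of light cones [see Low (2006)]. Ordering the points in time and separating them with beams was used, for the values of scalar waves, by Lassas, Liimatainen, Potenciano-Machado and Tyni (2021).

\section{The Space of Vacuum Initial Data}

Let $d=(\gamma,\kappa)$ be a smooth 3-metric and extrinsic curvature on $\Sigma$, and let $\C(d)=0$ be the super-hamiltonian and super-momentum constraints. On $\R^3$, with Euclidean metric $e$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, let $H^n_\delta$ be the space with squared norm $\sum_{j\le n}\int\langle x\rangle^{2(\delta+j)-3}|\partial^ju|^2$. Put
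\[
X^n=H^n_\delta\times H^{n-1}_{\delta+1},\qquad Y^n=H^{n-2}_{\delta+2},\qquad X^\infty=\bigcap_nX^n ,
\]
and write $\|\cdot\|_n$ for the norm of $X^n$. On a closed manifold the weights are omitted. The symbol $\D$ denotes the set of solutions of the constraints in any one of three classes.

\medskip

(A) {\it Asymptotically flat data}: $\Sigma=\R^3$, $\frac12<\delta<1$, and $d-(e,0)\in X^\infty$.

(B) {\it Rest-frame data}: $\Sigma=\R^3$, $1<\delta<2$, and $d-\big((1+2m\langle x\rangle^{-1})e,0\big)\in X^\infty$ for some $m$; the development has no Killing vectors. This is the setting of Lusanna (2005).

(C) {\it Closed data}: $\Sigma$ is closed, connected and oriented, with infinite fundamental group; the development has no Killing vectors.

\medskip

The topology is that of $X^\infty$, or of $\R\times X^\infty$ in case (B). The absence of Killing vectors is an open condition [Beig, Chru\'sciel and Schoen (2005), Prop.~4.2]. So $\D$ is locally closed in a separable Fr\'echet space, and is a second countable Baire space. A property is {\it generic} if it holds on a countable intersection of open dense subsets of $\D$. Lemma \ref{small} will show that (B) is not empty.

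\bigskip

The first lemma follows the method of Corvino and Schoen (2006), Section 3.

\begin{lemma}\label{constr}
Let $d\in\D$. The linearization $D\C_d$ has a right inverse ${\cal R}$ which is bounded $Y^n\to X^n$ for all $n\ge2$. For $v\in X^\infty$ with $\|v\|_6$ small there is $\Pi(v)\in\D$, smooth in $v$ in every norm $\|\cdot\|_n$, $n\ge6$, with $\Pi(0)=d$ and $D\Pi_0=1-{\cal R}\,D\C_d$. For each $n\ge6$ and $\|v\|_n$ small enough,
\begin{equation}\label{est}
\|\Pi(v)-d-v\|_n\le C_n\|\C(d+v)\|_{Y^n}.
\end{equation}
\end{lemma}

\pf Let $S(u,Z)=(u\gamma,L_\gamma Z)$, where $L_\gamma$ is the conformal Killing operator. Then $D\C_d\circ S$ is elliptic, with principal part $(-2\Delta u,{\rm div}\,L_\gamma Z)$. It is Fredholm from $H^2_\delta$ to $Y^2$, since $\delta$ is not an integer [Lockhart and McOwen (1985)]. Hence $D\C_d:X^2\to Y^2$ has closed range.

A functional annihilating this range is a smooth solution of the adjoint equations. It is thus the initial datum of a Killing vector [Moncrief (1975)], and vanishes in cases (B) and (C). In case (A) it lies in $H^0_{1-\delta}$, so it decays at infinity, and again it vanishes [Beig and Chru\'sciel (1996); Corvino and Schoen (2006), Prop.~3.1]. So $D\C_d$ is onto.

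Choose a closed complement $U$ to the kernel of $D\C_d\circ S$. Choose a finite-dimensional space $F$ of smooth compactly supported fields that $D\C_d$ maps isomorphically onto a complement of the range of $D\C_d\circ S$. Then $(w,f)\mapsto D\C_d(Sw+f)$ is an isomorphism $U\oplus F\to Y^2$. By elliptic regularity it is an isomorphism at every level $n$. This defines ${\cal R}$.

The implicit function theorem in $Y^6$ gives a unique small $y(v)$ with $\C(d+v+{\cal R}y)=0$. Put $\Pi(v)=d+v+{\cal R}y(v)$. With ${\cal R}y=Sw+f$, the equation is an elliptic system for $w$, so $y(v)$ lies in every $Y^n$. Its linearization in $y$ is invertible on $Y^6$ and hence, by regularity, on $Y^n$. This gives smoothness in every norm. Finally, $y\mapsto y-\C(d+v+{\cal R}y)$ is a contraction near $0$ in $Y^n$ when $\|v\|_n$ is small, which gives (\ref{est}).
\eop

Let $(M,g)=M(d)$ be the maximal globally hyperbolic development of $d$ [Choquet-Bruhat and Geroch (1969)]. Write $M=\R\times\Sigma$, where the levels of the first coordinate $t$ are space-like Cauchy surfaces and $t=0$ is the initial one [Bernal and S\'anchez (2006)]. For another metric $g'$ put $W_b=g'_{bc}g'^{de}(\Gamma'-\Gamma)^c_{de}$. The reduced equations $R'_{ab}=\nabla'_{(a}W_{b)}$ are a quasilinear wave system. Their Cauchy data are equivalent to $d'=(\gamma',\kappa')$, the lapse, the shift and $W|_\Sigma$.

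I use Cauchy stability in the following standard form [Hawking and Ellis (1973), Ch.~7; Ringstr\"om (2009)]. Let $\Omega\subset M$ be open and relatively compact. For Cauchy data near those of $g$, the solution exists on $\Omega$. It depends continuously on the data in $C^\infty$, and smoothly on parameters. If $d'\in\D$ and $W|_\Sigma=0$, then $(\Omega,g')$ is isometric to an open subset of $M(d')$.

\bigskip

Put $(Ph)_{ab}=\Box h_{ab}+2R_a{}^c{}_b{}^dh_{cd}$ and $(Gh)_b=\nabla^ah_{ab}-\frac12\nabla_bh^a{}_a$. On a vacuum background
\begin{equation}\label{lin}
\dot R_{ab}(h)=-\tfrac12(Ph)_{ab}+\nabla_{(a}(Gh)_{b)},\qquad GP=\Box G .
\end{equation}
The linearized reduced equations are $Ph=0$, and the linearization of $W$ is $Gh$. Let $\T$ be the space of smooth solutions of $Ph=0$ on $M$ such that $Gh|_\Sigma=0$ and the induced variation $\dot d(h)$ of the data lies in $X^\infty\cap\ker D\C_d$.

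Given $h_1,\dots,h_N\in\T$, solve the reduced equations with data $d_\lambda=\Pi(\sum\lambda_i\dot d(h_i))$ and $W|_\Sigma=0$. Take the lapse and shift affine in $\lambda$, with the variations prescribed by the $h_i$. For small $\lambda$ this gives a smooth family of vacuum metrics $g_\lambda$ on $\Omega$ such that
\begin{equation}\label{fam}
g_0=g,\qquad \partial_{\lambda_i}g_\lambda|_{\lambda=0}=h_i,\qquad (\Omega,g_\lambda)\subset M(d_\lambda).
\end{equation}
I call it the family {\it generated} by the $h_i$.

\section{The Independence of Tidal Effects at Distinct Point-Events}

Let $\Psi_{ABCD}$ be the Weyl spinor, and let $\psi_j$ be the part of $\nabla^j\Psi$ which is symmetric in all unprimed and in all primed indices. It lies in the space $W_j$ of polynomials of degree $j+4$ in a spinor $o$ and of degree $j$ in $\bar o$. This space has real dimension $2(j+5)(j+1)\ge10$. Complete contraction defines a non-degenerate symmetric complex bilinear form $\langle\ ,\ \rangle$ on it. In vacuum [Penrose (1960)]
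\begin{equation}\label{pen}
\nabla^j\Psi=\psi_j+P_j ,
\end{equation}
where $P_j$ has no totally symmetric part and is a universal polynomial in $\psi_0,\dots,\psi_{j-2}$ and their conjugates.

Given an oriented, time-oriented orthonormal frame, define the {\it curvature jet}
\[
\rho=(\psi_0,\dots,\psi_\ell):\ M\to V_\ell=W_0\oplus\cdots\oplus W_\ell .
\]
A change of frame acts on $V_\ell$ through the restricted Lorentz group $L$. Along a family $g_\lambda$, the frame is moved by $(g^{-1}g_\lambda)^{-1/2}$. Denote by $\dot\rho(h)$ the first variation of $\rho$. Its component $\dot\psi_j(h)$ is a differential operator of order $j+2$, with the same leading part as in flat space.

\begin{theorem}\label{interp}
For every $d\in\D$, every $\ell$, and all distinct points $p_1,\dots,p_s\in M(d)$, the linear map
\[
\T\to V_\ell^s,\qquad h\mapsto\big(\dot\rho(h)(p_1),\dots,\dot\rho(h)(p_s)\big)
\]
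is onto.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{rays}
Let $q_1,\dots,q_n$ be different from $p$, with $t(q_i)\le t(p)$. There is a non-empty open set of null directions at $p$ whose inextendible geodesics miss all the $q_i$.
\end{lemma}

\pf Fix $t_0<\min t(q_i)$ and lift $p$ to a point $\tilde p$ of the universal cover. In all three classes the cover is globally hyperbolic, with connected non-compact Cauchy surfaces. The set $J^-(\tilde p)\cap\{t=t_0\}$ is compact and not empty, so it has a boundary point $y$ in that surface. Then $y\in J^-(\tilde p)\setminus I^-(\tilde p)$. So $y$ is joined to $\tilde p$ by a null geodesic with no point conjugate to $\tilde p$ in its interior. Let $c$ be the projection of this geodesic to $M$.

Every null geodesic crosses the level $t=t(q_i)$ exactly once, transversally. If $c$ misses $q_i$, so do the nearby geodesics from $p$. If $c$ passes through $q_i=\exp_pv_i$, then $\exp_p$ is injective near $v_i$, so all other nearby null geodesics from $p$ miss $q_i$. A small punctured neighbourhood of the direction of $c$ has the required property.
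\eop

\begin{lemma}\label{waves}
Let $\xi$ be a null covector at $p$ whose geodesic misses $q_1,\dots,q_n$. Let $A$ be a complex symmetric trace-free tensor at $p$ with $\xi^aA_{ab}=0$. Then there are $h_\omega\in\T\otimes\mathbb{C}$ such that, for every multi-index $\alpha$, as $\omega\to+\infty$,
\[
\partial^\alpha h_\omega(p)=(i\omega\xi)^\alpha A+O(\omega^{|\alpha|-1}),\qquad
\partial^\alpha h_\omega(q_i)=O(\omega^{-\infty}).
\]
\end{lemma}

\pf {\it a) A formal solution near $p$.} Let $\Sigma_p$ be the level of $t$ through $p$. Solve $\nabla^a\varphi\nabla_a\varphi=0$ near $p$, with $\varphi(p)=0$ and $d\varphi(p)=\xi$. Put ${\cal L}=2\nabla^a\varphi\nabla_a+\Box\varphi$. The series $u=e^{i\omega\varphi}\sum_{k\ge0}(i\omega)^{-k}A_k$ formally solves $Pu=0$ if
\[
{\cal L}A_k+PA_{k-1}=0,\qquad A_{-1}=0 .
\]
These transport equations leave $A_k|_{\Sigma_p}$ free. Moreover $Gu=e^{i\omega\varphi}\sum(i\omega)^{1-k}v_k$, where
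\[
v_k=\sigma(A_k)+GA_{k-1},\qquad \sigma(B)_b=\nabla^a\varphi\,B_{ab}-\tfrac12\nabla_b\varphi\,B^a{}_a .
\]
The algebraic map $\sigma$ is onto, and $\sigma(A)=0$ at $p$. So we may choose the $A_k|_{\Sigma_p}$ successively, all supported in one small closed ball around $p$, with $A_0(p)=A$ and $v_k|_{\Sigma_p}=0$. By (\ref{lin}), ${\cal L}v_k+\Box v_{k-1}=0$. By induction all the $v_k$ vanish.

Borel summation now gives fields $u_\omega$ on a thin slab $|t-t(p)|\le\epsilon$. They are supported in a fixed compact set, as close to $p$ as we wish. Both $Pu_\omega$ and $Gu_\omega$ are $O(\omega^{-\infty})$ with all their derivatives.

\medskip

{\it b) Propagation.} Let $\tilde h_\omega$ solve $P\tilde h_\omega=0$ on $M$, with the Cauchy data of $u_\omega$ on $\Sigma_p$. By the energy estimates, $\tilde h_\omega-u_\omega=O(\omega^{-\infty})$ in $C^\infty$ on the slab. This gives the required behaviour at $p$. Since $\Box G\tilde h_\omega=0$, it also gives $G\tilde h_\omega=O(\omega^{-\infty})$ in $C^\infty_{\rm loc}(M)$.

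Let $\chi(t)$ pass from $0$ to $1$ inside the slab, and let $E$ be the retarded minus the advanced Green operator of $P$. Then
\[
\tilde h_\omega=E\,[P,\chi]\tilde h_\omega=E\,[P,\chi]u_\omega+O(\omega^{-\infty}).
\]
Consider the distribution $f\mapsto\partial^\alpha(Ef)(q_i)$. It is the difference of two solutions of the adjoint equation with source at $q_i$, supported in $J^-(q_i)$ and $J^+(q_i)$. By propagation of singularities, its wave front set away from $q_i$ contains only covectors tangent to null geodesics through $q_i$. In particular it does not contain $(p,\pm\xi)$.

If the support of $u_\omega$ was chosen small enough, these wave front sets contain no $(x,\pm d\varphi(x))$ with $x$ in that support. Now $[P,\chi]u_\omega$ is $e^{i\omega\varphi}$ times an amplitude which is $O(\omega)$ in $C^\infty_c$. The characterization of wave front sets by oscillatory test functions [Duistermaat (1996), Sec.~1.3] gives $\partial^\alpha\tilde h_\omega(q_i)=O(\omega^{-\infty})$.

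\medskip

{\it c) The constraints.} The variations $\dot d_\omega=\dot d(\tilde h_\omega)$ are supported in a fixed compact subset of $\Sigma$. By (\ref{lin}), the linearized Ricci tensor of $\tilde h_\omega$ is $O(\omega^{-\infty})$. Hence $D\C_d\,\dot d_\omega=O(\omega^{-\infty})$ in every $Y^n$.

Let $h_\omega$ solve $Ph_\omega=0$ with $Gh_\omega|_\Sigma=0$, with the same lapse and shift variations as $\tilde h_\omega$, and with $\dot d(h_\omega)=\dot d_\omega-{\cal R}D\C_d\,\dot d_\omega$. Then $h_\omega\in\T\otimes\mathbb{C}$. The Cauchy data of $h_\omega-\tilde h_\omega$ are $O(\omega^{-\infty})$ in $C^\infty_{\rm loc}$, and so is this difference on $M$.
\eop

\noindent{\it Proof of Theorem \ref{interp}.} Otherwise there are real linear forms $\Lambda_i$ on $V_\ell$, not all zero, with $\sum_i\Lambda_i(\dot\rho(h)(p_i))=0$ for all $h\in\T$. Discard the points where $\Lambda_i=0$, and let $p$ be one of the remaining points with the largest $t$. Write its form as $\sum_{j\le J}{\rm Re}\langle B_j,\psi_j\rangle$, with $B_J\ne0$.

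Let $\xi_a=o_A\bar o_{A'}$ have one of the directions given by Lemma \ref{rays}. Complete $o$ to a spin frame $(o,\iota)$ and put $m_a=o_A\bar\iota_{A'}$. Apply Lemma \ref{waves} with $A=m\otimes m$, and take $h={\rm Re}(a\,h_\omega)$ with $a\in\mathbb{C}$. At leading order the linearized Riemann tensor of $h_\omega$ at $p$ is a multiple of $\omega^2(\xi\wedge m)\otimes(\xi\wedge m)$, and $\xi\wedge m=o_Ao_B\epsilon_{A'B'}$. Hence
\begin{equation}\label{symbol}
\dot\psi_j(h)(p)=c\,a\,(i\omega)^{j+2}\,o^{j+4}\bar o^{\,j}+O(\omega^{j+1}),\qquad c\ne0 ,
\end{equation}
while the other points contribute $O(\omega^{-\infty})$.

Divide the relation by $\omega^{J+2}$ and let $\omega\to\infty$. Since $a$ is arbitrary, $\langle B_J,o^{J+4}\bar o^J\rangle=0$. This holds for $o$ in a non-empty open subset of $\mathbb{C}^2$, so $B_J=0$. This is a contradiction.
\eop

Let $M^{(s)}$ be the manifold of $s$-tuples of distinct points of $M$, and let $\rho^{(s)}:M^{(s)}\to V_\ell^s$ be the map induced by $\rho$. We can now prove the on-shell analogue of the multijet transversality theorem of Thom and Mather [see Golubitsky and Guillemin (1973)].

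\begin{theorem}\label{transv}
Let $Z\subset V_\ell^s$ be an $L^s$-invariant submanifold. For generic $d\in\D$ the map $\rho^{(s)}$ is transverse to $Z$ on the whole of $M(d)^{(s)}$. In particular it misses $Z$ if ${\rm codim}\,Z>4s$.
\end{theorem}

\pf By invariance, transversality does not depend on the frames. We need a way to compare points in different developments. For $z=(x,\tau)\in\Sigma\times\R$, let $p(d,z)$ be the point at proper time $\tau$ on the geodesic normal to $\Sigma$ at $x$, when it exists. Every point of $M(d)$ has this form, because it is joined to $\Sigma$ by a maximizing geodesic. Equip $p(d,z)$ with the frame parallel transported from $\Sigma$, starting from the normal and the Gram-Schmidt orthonormalization of a fixed frame of $\Sigma$.

Let ${\cal E}$ be the set of $(d,z_1,\dots,z_s)$ for which the $p(d,z_i)$ exist and are distinct. By Cauchy stability ${\cal E}$ is open, and the curvature jets of all orders are continuous on it. By second countability, ${\cal E}$ is a countable union of products ${\cal U}\times Q$, with ${\cal U}\subset\D$ open and $Q$ compact. Likewise $Z$ is a countable union of compact sets $Z'$.

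Fix ${\cal U}$, $Q$ and $Z'$. Let ${\cal B}$ be the set of $d\in{\cal U}$ such that, at some tuple labelled by $Q$, the map $\rho^{(s)}$ has its value in $Z'$ and is not transverse to $Z$. This is a closed condition on the jets of order $\ell+1$, and $Q$ is compact. So ${\cal B}$ is closed in ${\cal U}$. It remains to show that it has empty interior.

Let $d\in{\cal U}$. The tuples labelled by $Q$ form a compact subset of $M(d)^{(s)}$. By Theorem \ref{interp} and compactness, there are finitely many $h_i\in\T$ whose variations span $V_\ell^s$ on the closure of a relatively compact neighbourhood ${\cal N}$ of this subset. Consider the family (\ref{fam}) that they generate, on a region $\Omega$ containing all the points and geodesic segments involved.

For small $\lambda$, the map $(\lambda,{\bf p})\mapsto\rho^{(s)}_\lambda({\bf p})$ is a submersion for ${\bf p}\in{\cal N}$. By parametric transversality, $\rho^{(s)}_\lambda$ is transverse to $Z$ on ${\cal N}$ for almost every small $\lambda$. For small $\lambda$, the tuples of $M(d_\lambda)$ labelled by $Q$ lie in ${\cal N}$. So there are $d_\lambda\notin{\cal B}$ arbitrarily near $d$.
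\eop

\section{The Individuation of Point-Events by Nine Scalars}

The eigenvalues of the Weyl tensor are equivalent to the two complex invariants $w=(I,J)=({\rm tr}\,\Psi^2,{\rm tr}\,\Psi^3)\in\R^4$.

\begin{theorem}\label{nine}
In each of the classes (A), (B), (C), the following hold for generic $d$.

i) $K:M(d)\to\R^9$ is an injective immersion which does not take the value $0$.

ii) At almost every point-event, $(K_0,\dots,K_4)$ takes a value that it takes nowhere else.

iii) $w$ is a local diffeomorphism on an open set of full measure.
\end{theorem}

\pf The Riemann tensor is $\Psi_{ABCD}\epsilon_{A'B'}\epsilon_{C'D'}$ plus its conjugate. The term $P_j$ in (\ref{pen}) has zero contraction with any totally symmetric spinor. Hence there are constants $c_j\ne0$ such that, for every vector $v$,
\begin{eqnarray}
K_j&=&c_j\,{\rm Re}\langle\psi_j,\psi_j\rangle+(\hbox{terms in }\psi_0,\dots,\psi_{j-1}),\label{Kj}\\
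v^a\nabla_aK_j&=&2c_j\,{\rm Re}\langle v\,\psi_j,\psi_{j+1}\rangle+(\hbox{terms in }\psi_0,\dots,\psi_j).\label{dKj}
\end{eqnarray}
Here $v\,\psi_j\in W_{j+1}$ is the product of $\psi_j$ with the polynomial $v_{AA'}o^A\bar o^{A'}$.

Let $V^*\subset V_9$ be the open set where $\psi_0,\dots,\psi_8$ are all non-zero. Its complement is a union of invariant subspaces of codimension at least $10$. By Theorem \ref{transv}, generically $\rho(M)\subset V^*$.

On $V^*$, the derivative of $K_j$ with respect to $\psi_j$ is not zero. By the triangular form of (\ref{Kj}), $K:V^*\to\R^9$ is a submersion. So $\{(a,b):K(a)=K(b)\}$ is an invariant submanifold of $V^*\times V^*$ of codimension $9>8$. Theorem \ref{transv} with $s=2$ shows that $K$ is generically injective. With $s=1$ it shows that $K$ omits $0$.

A product of non-zero polynomials is non-zero, so $v\mapsto v\,\psi_j$ is injective on $V^*$. By (\ref{dKj}), the affine map $\psi_{j+1}\mapsto dK_j\in\R^4$ is then onto. Again by triangularity, $dK:V^*\to{\rm Hom}(\R^4,\R^9)$ is a submersion. The matrices of rank $r\le3$ form a submanifold of codimension $(4-r)(9-r)\ge6$. Their preimages are invariant and generically avoided. This proves i).

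For $K_0,\dots,K_4$ the coincidence condition has codimension $5$. Generically the coincident pairs form a submanifold of $M^{(2)}$ of dimension $3$, if there are any. Its projection to $M$ has measure zero, which proves ii).

For iii), $v^a\nabla_aI$ and $v^a\nabla_aJ$ are non-zero multiples of $\langle v\,\psi_0,\psi_1\rangle$ and $\langle vH,\psi_1\rangle$, where $H$ is the Hessian of the binary quartic $\psi_0$. For $\psi_0=x^4+y^4$ we have $H\propto x^2y^2$. These quartics are coprime, so $v\,\psi_0+v'H=0$ forces $v=v'=0$, even for complex $v,v'$. Therefore $\psi_1\mapsto dw$ is onto ${\rm Hom}(\R^4,\R^4)$, and $\det dw$ is a non-zero invariant polynomial on $V_1$. Its zero set is a finite union of invariant submanifolds of positive codimension. Theorem \ref{transv} applies to each of them.
\eop

\section{The Failure of Eight Scalars}

A {\it local invariant} is a smooth $L$-invariant function on an invariant open dense subset of some $V_\ell$. This includes polynomial and rational curvature invariants of any order, and the Weyl eigenvalues.

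\begin{theorem}\label{eight}
Let $\Phi$ be any list of at most eight local invariants. In each of the classes (A) and (B) there is an open dense set of data $d$ such that $\Phi$ is defined, and takes the same value, at two distinct point-events of $M(d)$.
\end{theorem}

Let $\ell$ be the order of $\Phi$. The theorem is an immediate consequence of the next two lemmas.

\begin{lemma}\label{twins}
In the classes (A) and (B), the data whose development has two distinct points with the same jet in $V_\ell$, in suitable frames, are dense.
\end{lemma}

\pf Fix $x_1\in\R^3$ with $|x_1|=1$. Let $\Theta$ be a rotation by $\pi$ with $\Theta x_1=-x_1$. On Minkowski space-time consider the plane waves ${\rm Re}(a\,m\otimes m\,e^{i\omega\xi\cdot X})$, with $m$ purely spatial. Their data $(\dot\gamma,\dot\kappa)$ are transverse and trace-free. By (\ref{symbol}) and the argument following it, their jets at $x_1$ span $V_\ell$.

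The linearized Cotton-York operator maps every symmetric tensor to a transverse trace-free one. It multiplies a circularly polarized plane wave by a non-zero constant. Apply it to the data multiplied by a cut-off, and divide by that constant. This gives solutions of the flat linearized constraints which agree with the plane waves near $x_1$ and are supported in $|x-x_1|<\frac12$. We thus obtain a linear family $f_\lambda=(\dot\gamma_\lambda,\dot\kappa_\lambda)$, $\lambda\in V_\ell$, of such solutions, where $f_\lambda$ has linearized jet $\lambda$ at $x_1$.

Let $d\in\D$ and $n\ge\ell+6$. For large $R$ put
\[
v_{R,\lambda}(x)=\big(R^{-\delta}\dot\gamma_\lambda(x/R),\,R^{-\delta-1}\dot\kappa_\lambda(x/R)\big).
\]
Then $\|v_{R,\lambda}\|_n\le C|\lambda|$, uniformly in $R$. Denote by a hat the rescaling $\hat\gamma_{ij}(y)=\gamma_{ij}(Ry)$, $\hat\kappa_{ij}(y)=R\,\kappa_{ij}(Ry)$, on the annulus $\frac12\le|y|\le2$. There $\hat d=(e,0)+O(R^{-1/2})$ with all derivatives. Since $\C(\hat d)=0$ and $D\C_{(e,0)}f_\lambda=0$, we have $\C(\hat d+R^{-\delta}f_\lambda)=O(R^{-\delta-1/2})$. Equivalently, $\|\C(d+v_{R,\lambda})\|_{Y^n}=O(R^{-1/2})$.

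Fix a small $\epsilon>0$ and put $d_{R,\lambda}=\Pi(v_{R,\lambda})$ for $|\lambda|\le\epsilon$. By (\ref{est}), $d_{R,\lambda}=d+v_{R,\lambda}+o(1)$ in $X^n$ as $R\to\infty$, uniformly in $\lambda$. Let $d^0$ be the spherically symmetric reference field in the definition of the class. Since $d-d^0\in X^n$, the part of its norm coming from $|x|\ge R/2$ tends to zero. Hence
\[
\hat d_{R,\lambda}=\hat d^0+R^{-\delta}\big(f_\lambda+o(1)\big)\qquad\hbox{in }C^{\ell+2}\times C^{\ell+1}.
\]

At a point of $\Sigma$, the curvature jet is given by a covariant expression in $\ell+2$ derivatives of $\gamma$ and $\ell+1$ derivatives of $\kappa$. This expression is a smooth function, defined also when the constraints fail. Use Gram-Schmidt frames at $x_1$ and $-x_1$, built from Euclidean frames related by $\Theta$. The expression then takes the same value at the two points for $\hat d^0$. Since $\hat d^0\to(e,0)$, Taylor's formula gives for $\hat d_{R,\lambda}$
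\[
\rho(x_1)-\rho(-x_1)=R^{-\delta}\big(\lambda+o(1)\big),
\]
uniformly for $|\lambda|\le\epsilon$.

By Brouwer's theorem, for large $R$ the left side vanishes for some such $\lambda$. Undoing the rescaling, $d_{R,\lambda}$ has equal jets at $\pm Rx_1$, and $\|d_{R,\lambda}-d\|_n\le C\epsilon+o(1)$. As $n$ and $\epsilon$ are arbitrary, the lemma follows.
\eop

It remains to make a coincidence stable. Counting dimensions is not enough, because the invariants in $\Phi$ might obey differential identities which force every self-intersection to be tangential. The following argument excludes this. It is modelled on Terracini's argument for secant varieties.

\begin{lemma}\label{stable}
In any of the three classes, suppose that $M(d)$ has two distinct points with the same jet $a\in V_\ell$. Then every open neighbourhood ${\cal U}$ of $d$ contains a non-empty open set of data for which $\Phi$ takes the same value at two distinct points.
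\end{lemma}

\pf By Theorem \ref{interp}, (\ref{fam}) and the submersion theorem, every pair of jets near $(a,a)$ occurs at two distinct points for some datum in ${\cal U}$. The set where $\Phi$ has locally constant rank is open and dense. So there is an open set $O$ of jets, arbitrarily near $a$, on which some $r\le8$ components of $\Phi$ form a submersion $\Phi'$ and the other components are functions of $\Phi'$. Replace $O$ by its saturation under $L$, and put $\phi=\Phi'\circ\rho$.

Call $(d',p,q)$ a {\it coincidence} if $d'\in{\cal U}$, the points $p,q\in M(d')$ are distinct, both their jets lie in $O$, and $\phi(p)=\phi(q)$. Coincidences exist. Choose one at which the rank $\mu$ of
\[
(d\phi_p,-d\phi_q):\R^8\to\R^r
\]
is maximal. If $\mu=r$, Cauchy stability and the implicit function theorem give a coincidence for all data near $d'$, and we are done. Suppose then that $\mu<r$.

Take a family (\ref{fam}) through $d'$ whose variations span $V_\ell^2$ at $(p,q)$. Put $F(\lambda,x,y)=\phi_\lambda(x)-\phi_\lambda(y)$. Then $\partial_\lambda F$ is onto at $(0,p,q)$, so ${\cal Z}=F^{-1}(0)$ is a manifold near that point. Let $\pi:{\cal Z}\to\{\lambda\}$ be the projection. Its differential has kernel $\ker\partial_{(x,y)}F$.

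On ${\cal Z}$, near $(0,p,q)$, the rank of $\partial_{(x,y)}F$ is at least $\mu$ by semicontinuity and at most $\mu$ by maximality. So $\pi$ has constant rank, and its fibres have dimension $8-\mu\ge1$. Hence $M(d')$ contains a non-constant arc of coincidences $(x_\tau,y_\tau)$, $0\le\tau\le1$, starting at $(p,q)$. Along it the rank is $\mu$ and $\partial_\lambda F$ is onto. Shortening the arc and exchanging the two points if necessary, we may assume that $x_1\notin\{p,q,y_1\}$.

Let $E_\tau\subset\R^r$ be the image of $\partial_{(x,y)}F$ at $(0,x_\tau,y_\tau)$. It is a proper subspace. By Theorem \ref{interp} there is $h\in\T$ such that
\[
\dot\phi(h)=0\ \hbox{ at }p,\ q,\ y_1,\qquad \dot\phi(h)(x_1)\notin E_1 .
\]
Add $h$ to the generators of the family. For the enlarged family, the same reasoning shows that ${\cal Z}$ is a manifold, and $\pi$ has constant rank, near each point of the arc. The arc lies in one fibre of $\pi$. By the constant rank theorem, the image of $d\pi$ is locally constant along the arc, and therefore constant.

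But the parameter direction of $h$ belongs to this image exactly when $\dot\phi(h)(x_\tau)-\dot\phi(h)(y_\tau)\in E_\tau$. This is true at $\tau=0$ and false at $\tau=1$, a contradiction.
\eop

\section{Einstein's Hole Argument and the Dirac Observables}

Let $d$ be generic in the sense of Theorem \ref{nine}. An isometry between two open subsets of $M(d)$ preserves $K$, so it is the identity. An active diffeomorphism moves the metric and the labels together, and each label belongs to exactly one point. Thus the vacuum gravitational field individuates all its point-events, including those behind horizons.

On every relatively compact region, $K$ is an embedding. So near any compact subset of its domain, a coordinate system can be written as
\begin{equation}\label{gauge}
\sigma^A=F^A(K_0,\dots,K_8)
\end{equation}
with smooth $F^A$. Under an infinitesimal diffeomorphism $X$, the right side changes by $X^A$. Hence (\ref{gauge}) leaves no residual diffeomorphism freedom there. By contrast, Theorem \ref{eight} gives an open dense set of asymptotically flat data for which two point-events have the same Weyl eigenvalues. For these data no functions $F^A$ make (\ref{LP}) hold globally.

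\bigskip

More can be said when the curvature disperses. Call $d$ {\it dispersive} if $K$ and $w$ tend to zero outside the compact subsets of $M(d)$.

\begin{lemma}\label{small}
The dispersive data contain a non-empty open subset of the class (B).
\end{lemma}

\pf By Theorem 1.1 of Lindblad and Rodnianski (2010), applied with $N=13$ and in both time directions, data close enough to $(e,0)$ in the topology of (B) have a causally complete development on $\R^4$. In it, the difference from the Minkowski metric tends to zero as $|t|+|x|\to\infty$, together with its derivatives up to order $10$. Such data are dispersive. We must find some without Killing vectors.

Let $\gamma_0$ be a small perturbation of $e$, supported in the unit ball, with no conformal Killing vectors near some point [Beig, Chru\'sciel and Schoen (2005), Thm.~2.1]. Solve $8\Delta_{\gamma_0}u=R(\gamma_0)\,u$ with $u\to1$ at infinity. The data $(u^4\gamma_0,0)$ satisfy the constraints, have the fall-off (B), and tend to $(e,0)$ as $\gamma_0\to e$.

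A Killing vector of the development has a lapse $N$ and a shift $Y$ with ${\cal L}_Y\gamma=0$, $\nabla^2N=N\,{\rm Ric}$ and $\Delta N=0$. The first equation gives $Y=0$. If $N\not\equiv0$, the set $\{N\ne0\}$ is dense, and its components are unbounded by the maximum principle. On each of them the metric is static, hence analytic [M\"uller zum Hagen (1970)]. The Cotton tensor vanishes outside the unit ball, so it vanishes everywhere. Then $\gamma_0$ is locally conformally flat, contrary to its choice.
\eop

Fix a countable set ${\cal F}$ of non-negative functions in $C_c^\infty(\R^9\setminus\{0\})$ whose integrals determine Radon measures. Following the construction of Khavkine (2015), put
\begin{equation}
O_f=\int_Mf(K)\,d{\rm vol}_g,\qquad
O_f^{ij}=\int_Mf(K)\,\nabla^aK_i\nabla_aK_j\,d{\rm vol}_g,\qquad f\in{\cal F}.
\end{equation}
These quantities are diffeomorphism invariant. For dispersive data their integrands have compact support.

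\begin{theorem}\label{obs}
Let $d$ be dispersive and have the generic properties of Theorem \ref{nine}.

i) Almost every point-event has the same Weyl eigenvalues as some other point-event.

ii) $K$ is a closed embedding of $M(d)$ into $\R^9\setminus\{0\}$. Every global coordinate system has the form (\ref{gauge}), with $F^A$ smooth on $\R^9\setminus\{0\}$.

iii) Two such data have isometric developments if and only if all their observables $O_f$, $O_f^{ij}$ agree. These observables are Borel functions of the data.
\end{theorem}

\pf i) The map $w$ is proper over the connected set $\R^4\setminus\{0\}$. It is bounded, so its degree modulo $2$ is zero. Let $dw$ be invertible at $p$, with $w(p)\ne0$; this holds at almost every $p$. If $p$ were the only preimage of $w(p)$, the degree would be one.

ii) $K$ is a proper injective immersion into $\R^9\setminus\{0\}$, hence a closed embedding. Smooth functions on a closed submanifold extend smoothly.

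iii) Isometric developments have the same observables. Conversely, suppose that the observables of $d$ and $d'$ agree. The $O_f$ determine the measure $K_*d{\rm vol}_g$, whose support is $K(M)$. So $K(M)=K'(M')$, and $\theta=K'^{-1}\circ K$ is a diffeomorphism.

The $O_f^{ij}$ determine the continuous densities $g^{-1}(dK_i,dK_j)$ with respect to this measure. Hence $g^{-1}$ and $(\theta^*g')^{-1}$ agree on all pairs $dK_i,dK_j$. These covectors span each cotangent space, so $\theta$ is an isometry.

Finally, the integral over $M(d)$ of a non-negative continuous invariant function of the jet is lower semicontinuous in $d$, by Cauchy stability. Each observable is a difference of two such integrals, so it is Borel.
\eop

Panagiotopoulos, Sparling and Christodoulou (2023) proved that no complete Borel observable exists on the set of all vacuum metrics on $\R^4$, and asked about restricted families such as the asymptotically flat ones. By Lemma \ref{small} and Theorem \ref{obs}, their obstruction is absent on a generic subset of a non-empty open set of rest-frame data.

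\section{Open Problems}

The following questions are not settled here.

\medskip

i) For closed $\Sigma$ with finite fundamental group, all the light rays from one point might refocus at another, and the proof of Lemma \ref{rays} fails. In the class (C), the optimality of nine has been shown only near the data covered by Lemma \ref{stable}.

\medskip

ii) Without dispersion, the image of $K$ may accumulate on itself. Theorem \ref{nine} still holds, but a complete set of observables for all generic large data requires a further argument.

\medskip

iii) The observables $O_f$, $O_f^{ij}$ are complete but redundant. Lusanna (2005) conjectures that there are canonical bases whose physical variables are scalars. To obtain one from these observables, their Poisson algebra would have to be put in Darboux form.

\section{References}

Beig, R. and Chru\'sciel, P.T. (1996). Killing Vectors in Asymptotically Flat Space-Times. I, {\it J. Math. Phys.} {\bf 37}, 1939.\medskip

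Beig, R., Chru\'sciel, P.T. and Schoen, R. (2005). KIDs are Non-Generic, {\it Ann. Henri Poincar\'e} {\bf 6}, 155 (gr-qc/0403042).\medskip

Bergmann, P.G. and Komar, A. (1960). Poisson Brackets between Locally Defined Observables in General Relativity, {\it Phys. Rev. Lett.} {\bf 4}, 432.\medskip

Bernal, A.N. and S\'anchez, M. (2006). Further Results on the Smoothability of Cauchy Hypersurfaces and Cauchy Time Functions, {\it Lett. Math. Phys.} {\bf 77}, 183.\medskip

Choquet-Bruhat, Y. (1969). Construction de solutions radiatives approch\'ees des \'equations d'Einstein, {\it Commun. Math. Phys.} {\bf 12}, 16.\medskip

Choquet-Bruhat, Y. and Geroch, R. (1969). Global Aspects of the Cauchy Problem in General Relativity, {\it Commun. Math. Phys.} {\bf 14}, 329.\medskip

Coley, A., Hervik, S. and Pelavas, N. (2009). Spacetimes Characterized by their Scalar Curvature Invariants, {\it Class. Quantum Grav.} {\bf 26}, 025013.\medskip

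Corvino, J. and Schoen, R. (2006). On the Asymptotics for the Vacuum Einstein Constraint Equations, {\it J. Diff. Geom.} {\bf 73}, 185 (gr-qc/0301071).\medskip

Duistermaat, J.J. (1996). {\it Fourier Integral Operators}. Boston: Birkh\"auser.\medskip

Golubitsky, M. and Guillemin, V. (1973). {\it Stable Mappings and Their Singularities}. New York: Springer.\medskip

Greene, R.E. and Wu, H. (1975). Embedding of Open Riemannian Manifolds by Harmonic Functions, {\it Ann. Inst. Fourier} {\bf 25}, 215.\medskip

Hawking, S.W. and Ellis, G.F.R. (1973). {\it The Large Scale Structure of Space-Time}. Cambridge: Cambridge University Press.\medskip

Khavkine, I. (2015). Local and Gauge Invariant Observables in Gravity, {\it Class. Quantum Grav.} {\bf 32}, 185019 (arXiv:1503.03754).\medskip

Komar, A. (1958). Construction of a Complete Set of Independent Observables in the General Theory of Relativity, {\it Phys. Rev.} {\bf 111}, 1182.\medskip

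Larsson, E. (2017). Generic Metrics Satisfy the Generic Condition (arXiv:1701.07199).\medskip

Lassas, M., Liimatainen, T., Potenciano-Machado, L. and Tyni, T. (2021). Stability Estimates for Inverse Problems for Semi-Linear Wave Equations on Lorentzian Manifolds (arXiv:2106.12257).\medskip

Lindblad, H. and Rodnianski, I. (2010). The Global Stability of Minkowski Space-Time in Harmonic Gauge, {\it Ann. Math.} {\bf 171}, 1401 (math/0411109).\medskip

Lockhart, R.B. and McOwen, R.C. (1985). Elliptic Differential Operators on Noncompact Manifolds, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 12}, 409.\medskip

Low, R.J. (2006). The Space of Null Geodesics (and a New Causal Boundary), {\it Lect. Notes Phys.} {\bf 692}, 35.\medskip

Lusanna, L. (2005). General Covariance and its Implications for Einstein's Space-Times (arXiv preprint, October 2005).\medskip

Lusanna, L. and Pauri, M. (2005). General Covariance and the Objectivity of Space-Time Point-Events (gr-qc/0503069).\medskip

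Manchak, J.B. and Barrett, T.W. (2022). A Hierarchy of Spacetime Symmetries: Holes to Heraclitus (PhilSci-Archive 21125).\medskip

Moncrief, V. (1975). Spacetime Symmetries and Linearization Stability of the Einstein Equations. I, {\it J. Math. Phys.} {\bf 16}, 493.\medskip

Mounoud, P. (2014). Metrics without Isometries are Generic (arXiv:1403.0182).\medskip

M\"uller zum Hagen, H. (1970). On the Analyticity of Static Vacuum Solutions of Einstein's Equations, {\it Proc. Camb. Phil. Soc.} {\bf 67}, 415.\medskip

Panagiotopoulos, A., Sparling, G. and Christodoulou, M. (2023). Incompleteness Theorems for Observables in General Relativity, {\it Phys. Rev. Lett.} {\bf 131}, 171402 (arXiv:2305.04818).\medskip

Penrose, R. (1960). A Spinor Approach to General Relativity, {\it Ann. Phys. (N.Y.)} {\bf 10}, 171.\medskip

Rendall, A.D. (1988). Curvature of Generic Space-Times in General Relativity, {\it J. Math. Phys.} {\bf 29}, 1569.\medskip

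Ringstr\"om, H. (2009). {\it The Cauchy Problem in General Relativity}. Z\"urich: European Mathematical Society.\medskip

Westman, H. and Sonego, S. (2008). Events and Observables in Generally Invariant Spacetime Theories, {\it Found. Phys.} {\bf 38}, 908 (arXiv:0708.1825).

\end{document}
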